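# Irreducible factors of power sums and Bernoulli polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $T_k(x)$ be the polynomial $1^k+2^k+\cdots+(x-1)^k$ with its trivial linear factors removed. For every sufficiently large $k$ we show that $T_k(x)$ has only simple zeros, has an irreducible factor of degree $k-O(\sqrt k)$, and has at most
$$\exp\Big((\log2+o(1))\frac{\log k}{\log\log k}\Big)=k^{o(1)}$$
irreducible factors over $\mathbb Q$. In particular, a Bernoulli polynomial of odd degree $n$ has $n^{o(1)}$ irreducible factors. We also prove that $T_k(x)$ is irreducible unless, for some $e\ge1$, the denominator of the Bernoulli number $B_{k+1-e}$ is at least $(ck)^{e-1/2}$, where $c>0$ is an absolute constant.

2020 *Mathematics Subject Classification.* Primary 11B68; Secondary 11R09, 11S05.

## 1. Introduction

The Bernoulli polynomials $B_n(x)$ and the Bernoulli numbers $B_n=B_n(0)$ are given by
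$$\frac{te^{xt}}{e^t-1}=\sum_{n=0}^\infty B_n(x)\frac{t^n}{n!}.$$
Thus $B_n(x)=\sum_{l=0}^n\binom nlB_lx^{n-l}$, and for $n\ge1$ we have
$$B_n(1-x)=(-1)^nB_n(x),\quad B_n(x+1)-B_n(x)=nx^{n-1},\quad B_n'(x)=nB_{n-1}(x).\tag{1.1}$$

For a prime $p$, let $v_p$ be the valuation of $\overline{\mathbb Q}_p$ with $v_p(p)=1$. By the von Staudt–Clausen theorem, $v_p(B_m)\ge-1$ for $m\ge1$. Equality requires $p-1\mid m$, and for even $m$ this condition is also sufficient. We write $\tau(m)$ for the number of divisors of $m$. Irreducibility is over $\mathbb Q$ unless another field is named.

For $k\ge2$ put
$$S_k(x)=\frac{B_{k+1}(x)-B_{k+1}}{k+1},$$
so that $S_k(m)=1^k+\cdots+(m-1)^k$ for $m=2,3,\ldots$. In view of (1.1),
$$T_k(x)=\begin{cases}S_k(x)/\big(x(x-1)(2x-1)\big)&\text{if }2\mid k,\\ S_k(x)/\big(x^2(x-1)^2\big)&\text{if }2\nmid k\end{cases}$$
is a polynomial. For even $k$ it is the nontrivial part of $B_{k+1}(x)$, up to a constant.

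In 2006 Z. W. Sun and H. Pan [SP] used (1.1) to find general relations among sums of products of Bernoulli and Euler polynomials. An older question asks when one of these polynomials is itself a product. It is expected that $T_k(x)$ is irreducible for all large $k$.

In 1952 L. Carlitz [C] obtained irreducibility results for special degrees from Eisenstein's criterion. In 1959 K. Inkeri [I] determined the rational zeros of the Bernoulli polynomials. In 1969 J. Brillhart [B] proved that those of odd degree have simple zeros, and noted that $x^2-x-1$ divides $B_{11}(x)$. Later N. Kimura [K] and A. Adelberg [A] gave $p$-adic lower bounds for the degree of one irreducible factor. These bounds leave open how the complementary factor splits.

Our main theorem controls the whole factorization, with no arithmetic condition on $k$.

**Theorem 1.1.** *For every sufficiently large $k$ we can write $T_k(x)=H_k(x)R_k(x)$ in $\mathbb Q[x]$ with the following properties.*

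(i) *$H_k(x)$ is irreducible and vanishes at every zero of $T_k(x)$ in the disc $|x|\le k/60$, while $\deg R_k=O(\sqrt k)$.*

(ii) *$R_k(x)$ is squarefree, and the number of its irreducible factors is at most*
$$\exp\Big((\log2+o(1))\frac{\log k}{\log\log k}\Big).$$

(iii) *For each fixed $\varepsilon>0$, only $O_\varepsilon(\log^2k)$ of these factors have degree at least $k^\varepsilon$.*

*Remark* 1.1. This falls short of the expected irreducibility: we do not prove that $R_k(x)$ is constant for all large $k$. The theorem covers $B_n(x)$ for odd $n$ and $B_n(x)-B_n$ for even $n$, but not $B_n(x)$ for even $n$.

**Corollary 1.1.** *For all sufficiently large $k$, every zero of $S_k(x)$ other than $0$ and $1$ is simple.*

*Proof.* By Theorem 1.1, $T_k(x)$ is squarefree. It does not vanish at $0$, $1/2$ or $1$, since $H_k(x)$ has no rational zero. ∎

For even $k$ this is contained in Brillhart's theorem.

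We shall deduce Theorem 1.1(ii) from the next result, which ties each extra factor to its own set of von Staudt–Clausen primes.

**Theorem 1.2.** *There is an absolute constant $c>0$ such that the following holds for all sufficiently large $k$. To each irreducible factor $g(x)$ of $R_k(x)$ one can attach an integer $e$ with $1\le e\le\deg g$ and a set $A$ of odd primes such that*
$$p-1\mid k+1-e\ \ \text{for all }p\in A,\qquad\text{and}\qquad\prod_{p\in A}p\ge(ck)^{e-1/2}.\tag{1.2}$$
*When the factors are listed with multiplicity, the corresponding sets $A$ are pairwise disjoint.*

**Corollary 1.2.** *Let $k$ be sufficiently large. Suppose that the denominator of $B_{k+1-e}$ is less than $(ck)^{e-1/2}$ whenever $1\le e\le k$ and $k+1-e$ is even. Then $T_k(x)$ is irreducible.*

*Proof.* Otherwise $R_k(x)$ has an irreducible factor. Its set $A$ is nonempty by (1.2), so $k+1-e$ is even. Then $\prod_{p\in A}p$ divides the denominator of $B_{k+1-e}$, contrary to the hypothesis. ∎

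*Remark* 1.2. The proofs start from the equality $S_k(2)=1$. Playing a small value of a polynomial against the location of its zeros is a classical device, in the spirit of Perron's criterion [P]. Here it is obstructed by the denominators of $S_k(x)$, and the main point is to describe that obstruction prime by prime. Our use of the von Staudt–Clausen primes was suggested by L. Moser's work [M] on the equation $S_k(m)=m^k$.

We prove Theorem 1.1(i) in Section 2. Section 3 contains the proofs of Theorem 1.2 and of the other two parts of Theorem 1.1.

## 2. Proof of Theorem 1.1(i)

From now on $n=k+1$ is sufficiently large, $S=S_k$ and $T=T_k$. Implied constants are absolute unless indicated. Put
$$\lambda=\frac{2\,k!}{(2\pi)^n},\qquad\eta=\exp(-n/11).$$
If $n$ is odd, let $\Lambda=\frac12\mathbb Z$, $\mu=1$ and $f(x)=\sin2\pi x$. If $n$ is even, let $\Lambda=\mathbb Z$, $\mu=2$ and $f(x)=1-\cos2\pi x$.

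The approximation in the first lemma is of a known kind (cf. K. Dilcher [D]).

**Lemma 2.1.** (i) *All complex zeros of $S$ lie in the disc $|x|<n$.*

(ii) *For $|x|\le n/50$ we have*
$$S(x)=\pm\lambda\big(f(x)+O(\exp(-n/5))\big).\tag{2.1}$$

(iii) *Every zero of $S$ in $|x|\le n/60$ is within $\eta$ of a point of $\Lambda$. For $z\in\Lambda$ with $|z|\le n/55$, the disc $|x-z|<\eta$ contains exactly $\mu$ zeros of $S$, counted with multiplicity.*

(iv) *$T$ has no zero in $\Lambda$.*

*Proof.* (i) We have $|B_l|\le4\,l!/(2\pi)^l$ for $l\ge1$. So, for $|x|\ge n$,
$$\Big|\frac{nS(x)}{x^n}-1\Big|\le\sum_{l\ge1}\frac4{(2\pi)^l}<1.$$

(ii) By Cauchy's formula,
$$\frac{B_n(x)}{n!}=\frac1{2\pi i}\oint_{|t|=1}\frac{e^{xt}}{t^n(e^t-1)}\,dt.$$
Moving the contour to $|t|=3\pi$, across the poles $\pm2\pi i$, we get
$$\frac{B_n(x)}{n!}=-\frac2{(2\pi)^n}\cos\Big(2\pi x-\frac{\pi n}2\Big)+O\big((3\pi)^{-n}e^{3\pi|x|}\big).$$
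Subtracting the value at $x=0$ gives (2.1), because $\log(2/3)+3\pi/50<-1/5$.

(iii) For all complex $x$ we have $|f(x)|\gg\min\{1,\operatorname{dist}(x,\Lambda)\}^\mu$. Since $\exp(-n/5)=o(\eta^2)$, the claims follow from (2.1) and Rouché's theorem.

(iv) By (iii), the trivial factors removed from $S$ account for all its zeros in $\Lambda\cap[0,1]$. For $z\in\Lambda$ with $z>1$, the relation $S(z)=S(z-1)+(z-1)^k$ gives $S(z)>0$ by induction. For $z<0$ use $S(z)=(-1)^nS(1-z)$. ∎

Much more precise information on the next quantity is given in [KS] and [BLMS]. A crude bound suffices here.

**Lemma 2.2.** *There is a positive integer $M$ with $MS(x)\in\mathbb Z[x]$ and $\log M\ll\sqrt n\log n$. If a primitive polynomial $g\in\mathbb Z[x]$ divides $S$ in $\mathbb Q[x]$, then its leading coefficient has absolute value at most $M$, and*
$$1\le|g(2)|\le M.\tag{2.2}$$

*Proof.* The coefficients of $nS(x)$ are the numbers $\binom nlB_l$ with $0\le l<n$, and their denominators are squarefree. Let $p>\sqrt n+1$ be prime, and write $n=ap+b$ with $0\le b<p$.

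For $p$ to divide such a denominator we need $l=j(p-1)=(j-1)p+(p-j)$ with $1\le j<p$. By Lucas' theorem,
$$p\nmid\binom n{j(p-1)}\iff p-b\le j\le a+1.\tag{2.3}$$
So we need $a+b\ge p-1$, which implies
$$\frac n{a+1}<p\le\frac n{a+1}+1.$$
Each of the values $0\le a\le\sqrt n$ therefore contributes at most one prime. Let $M$ be $n$ times the product of these primes and of all primes up to $\sqrt n+1$.

By Gauss' lemma, $g$ divides $MS$ in $\mathbb Z[x]$. The remaining assertions follow because $MS$ has leading coefficient $M/n$ and $MS(2)=M$. ∎

The next lemma uses the Newton polygon argument of [C], [K] and [A].

**Lemma 2.3.** *$S$ has an irreducible factor of degree at least $3n/4$.*

*Proof.* We use the following special case of [MRSTT, Proposition 1.13]. If $W$ is a fixed smooth function of period $1$, $I\subseteq[P,2P]$ is an interval and $2\le N\le P^3$, then
$$\sum_{p\in I}W\Big(\frac Np\Big)=\int_IW\Big(\frac Nt\Big)\frac{dt}{\log t}+O_W\Big(\frac P{\log^2P}\Big).$$
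Take $N=n$, $P=\sqrt n$ and $I=[1.001P,\,1.01P]$, and let $W\ge0$ be nonzero and supported in $[0.1,0.2]+\mathbb Z$. The integral is then $\gg P/\log P$. Hence there is a prime $p\in I$ with $n=ap+b$ and $0.1p\le b\le0.2p$.

Here $a\ge0.97p>p-b$. Put $L=(p-b)(p-1)$, so that $3n/4\le L<n$. The polynomial $pnS(x)\in\mathbb Z_p[x]$ has leading coefficient $p$. By (2.3), its highest term with a unit coefficient is the one in $x^{n-L}$. It therefore has a zero of valuation $-1/L$, and such a zero has degree at least $L$ over $\mathbb Q_p$. ∎

*Proof of Theorem 1.1(i).* We take all irreducible factors to be primitive in $\mathbb Z[x]$. Call an irreducible factor of $T$ *inner* if it has a zero in $|x|\le n/60$, and *outer* otherwise. Let $R_k$ be the product of the outer factors, with multiplicity, and set $H_k=T/R_k$.

Every zero $\alpha$ of $R_k$ satisfies
$$|\alpha-2|\ge n/70.\tag{2.4}$$
By (2.2) we get $(n/70)^{\deg R_k}\le M$, so $\deg R_k\ll\sqrt n$. It remains to show that there is exactly one inner factor, counted with multiplicity.

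Let $g$ be an inner factor of degree $d$. By Lemma 2.1, it has a zero within $\eta$ of some $z\in\Lambda$, and $g(z)\ne0$. Hence
$$2^{-d}\le|g(z)|\le M\eta(2n)^d,$$
which gives $d\gg n/\log n$.

Suppose that $g$ has no zero within $\eta$ of $2$. By Lemma 2.1(iii), all its zeros are then at distance at least $1/3$ from $2$, and only $O(1)$ of them are at distance less than $3$. Thus $|g(2)|\gg3^d$, contradicting (2.2). So *every inner factor has a zero within $\eta$ of $2$.*

If $n$ is odd, $T$ has exactly one zero in that disc, and we are done.

If $n$ is even, let $2+y_1$ and $2+y_2$ be the two zeros in that disc. By Lemma 2.1, the function
$$h(y)=\frac{S(2+y)}{\lambda(y-y_1)(y-y_2)}$$
has no zero in $|y|\le1/4$ and satisfies $|h(y)|\asymp1$ on the boundary. Consequently $|h(0)|\asymp1$ and $h'(0)\ll1$. As $S(2)=1$ and $S'(2)=B_k(2)=k$, we obtain
$$\frac1{|y_1y_2|}\asymp\lambda\qquad\text{and}\qquad\frac1{y_1}+\frac1{y_2}\ll k.$$
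Therefore $|y_1|\asymp|y_2|\asymp\lambda^{-1/2}$.

Any inner factor $g$ of degree $d$ now satisfies
$$1\le|g(2)|\ll M\lambda^{-1/2}(2n)^d.$$
Since $\log\lambda\sim n\log n$, this gives $d\ge(1/2-o(1))n$. The factor in Lemma 2.3 is inner, because $\deg R_k\ll\sqrt n$. Its degree is at least $3n/4$, which leaves no room for a second inner factor. ∎

## 3. Proofs of Theorems 1.2 and 1.1(ii)–(iii)

Write
$$S(2+y)=\sum_{i=0}^nc_iy^i=\prod_\beta\Big(1-\frac y\beta\Big),$$
where $\beta$ runs over the zeros of $S(2+y)$, with multiplicity. By (1.1),
$$c_0=1,\qquad c_i=\frac1i\binom k{i-1}B_{n-i}(2)\quad(1\le i\le n),$$
and $B_m(2)-B_m\in\mathbb Z$ for all $m\ge0$. Thus, for every prime $p$ and $1\le i\le n$,
$$v_p(c_i)\ge\begin{cases}-v_p(i)-1&\text{if }p-1\mid n-i,\\-v_p(i)&\text{otherwise.}\end{cases}\tag{3.1}$$
Let $e_p$ be the least $i$ with $v_p(c_i)<0$, and put $e_p=\infty$ if there is none.

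**Lemma 3.1.** *Let $p$ be a prime and $m$ a positive integer, and regard the zeros $\beta$ as elements of $\overline{\mathbb Q}_p$.*

(i) *If $p>2m$ and $e_p>m$, then $v_p(\beta)<1/m$ for every $\beta$.*

(ii) *If $p>2m$ and $e_p\le m$, then $p-1\mid n-e_p$. Exactly $e_p$ of the $\beta$ have valuation $1/e_p$, and they are the zeros of an irreducible polynomial $W_p(y)\in\mathbb Q_p[y]$. All the others satisfy $v_p(\beta)<1/m$.*

(iii) *In every case, the valuations of any $m$ of the $\beta$ have sum at most $2+\log m/\log p$.*

*Proof.* The largest valuation of a zero is $\max_{i\ge1}(-v_p(c_i)/i)$. Suppose that $p>2m$. If $\nu=v_p(i)\ge1$, then (3.1) gives
$$\frac{-v_p(c_i)}i\le\frac{\nu+1}{p^\nu}\le\frac2p<\frac1m.\tag{3.2}$$
If $p\nmid i$, then $-v_p(c_i)\le1$, and $-v_p(c_i)\le0$ when $i<e_p$. This proves (i).

In case (ii) we have $e_p<p$. So (3.1) shows that $v_p(c_{e_p})=-1$ and $p-1\mid n-e_p$. By (3.2), the maximum above equals $1/e_p$ and is attained only at $i=e_p$. Hence the first edge of the Newton polygon joins $(0,0)$ to $(e_p,-1)$. This edge corresponds to a factor $W_p$ of degree $e_p$, which is irreducible over $\mathbb Q_p$ because its zeros have valuation $1/e_p$.

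Every other zero has valuation at most
$$\max_{i>e_p}\frac{-1-v_p(c_i)}{i-e_p}\le\max_{\nu\ge1}\frac\nu{p^\nu-e_p}=\frac1{p-e_p}<\frac1m.$$
This proves (ii).

For (iii), the multiplicativity of the Gauss norm gives
$$\sum_\beta\max\Big\{0,\,v_p(\beta)-\frac1m\Big\}=\max_{i\ge0}\Big(-v_p(c_i)-\frac im\Big).$$
For $i\ge1$ we have
$$v_p(i)\le\frac{\log i}{\log p}\le\frac{\log m}{\log p}+\frac im.$$
So by (3.1) the maximum is at most $1+\log m/\log p$, and (iii) follows. ∎

The polynomial $W_p$ is defined whenever $p>2e_p$, and it does not depend on $m$. We normalize it by $W_p(0)=1$. Note that
$$W_p(y)^2\nmid S(2+y),\tag{3.3}$$
since only $e_p$ zeros have valuation $1/e_p$.

**Lemma 3.2.** *Let $g\in\mathbb Q[x]$ divide $S$, and write*
$$\frac{g(2+y)}{g(2)}=\sum_{m\ge0}\gamma_my^m.$$
*For $m\ge1$, let $A_m(g)$ be the set of primes $p>2m$ such that $e_p\le m$ and $W_p(y)\mid g(2+y)$.*

(i) *If $p\in A_m(g)$, then $\gamma_{e_p}\ne0$.*

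(ii) *There is an absolute constant $C_1\ge1$ such that, whenever $\gamma_m\ne0$,*
$$|\gamma_m|\prod_{p\in A_m(g)}p\ge C_1^{-m}.\tag{3.4}$$

*Proof.* Up to sign, the rational number $\gamma_m$ is the $m$th elementary symmetric function of the numbers $1/\beta$, where $\beta$ runs over the zeros of $g(2+y)$. We bound its denominator at each prime.

Suppose that $p>2m$ and $p\notin A_m(g)$. By Lemma 3.1(i)–(ii), including the irreducibility of $W_p$, all these zeros have valuation less than $1/m$. So $v_p(\gamma_m)>-1$, and therefore $v_p(\gamma_m)\ge0$.

Suppose that $p\in A_m(g)$, and write $g(2+y)/g(2)=W_p(y)U(y)$ with $U\in\mathbb Q_p[y]$ and $U(0)=1$. The zeros of $U$ have valuation less than $1/m$, so its coefficients up to $y^m$ lie in $\mathbb Z_p$. The leading coefficient of $W_p$ has valuation $-1$, and its other coefficients lie in $\mathbb Z_p$. Hence $v_p(\gamma_m)\ge-1$ and $v_p(\gamma_{e_p})=-1$. In particular (i) holds.

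Finally, for $p\le2m$, Lemma 3.1(iii) gives $p^{-v_p(\gamma_m)}\le p^2m$. By Chebyshev's estimates,
$$\prod_{p\le2m}(p^2m)\le C_1^m$$
for an absolute constant $C_1$. So the denominator of $\gamma_m$ is at most $C_1^m\prod_{p\in A_m(g)}p$, which proves (3.4). ∎

*Proof of Theorem 1.2.* Let $g$ be an irreducible factor of $R_k$, of degree $d$. By Theorem 1.1(i), $d\le C_2\sqrt n$ for an absolute constant $C_2\ge1$.

Let $e$ be the least positive integer with $\gamma_e\ne0$. Then $e\le d$, since $\gamma_d\ne0$. As $\gamma_1=\cdots=\gamma_{e-1}=0$, Newton's identities give
$$e\gamma_e=-\sum_{g(\alpha)=0}\frac1{(\alpha-2)^e}.$$
So $|\gamma_e|\le d(70/n)^e$ by (2.4).

Put $A=A_e(g)$. Every $p\in A$ is odd and has $e_p\le e$. By Lemma 3.2(i) and the minimality of $e$, we must have $e_p=e$. Thus $p-1\mid n-e$ by Lemma 3.1(ii). From (3.4) we obtain
$$\prod_{p\in A}p\ge\frac1{C_2\sqrt n}\Big(\frac n{70C_1}\Big)^e\ge(ck)^{e-1/2},\qquad\text{where }c=(70C_1C_2)^{-2}.$$
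This proves (1.2).

If a prime $p$ belonged to the sets attached to two factors in the list, then $W_p(y)^2$ would divide $S(2+y)$, contrary to (3.3). So the sets are disjoint. ∎

*Proof of Theorem 1.1(ii)–(iii).* (ii) The sets $A$ constructed above are nonempty. Hence (3.3) shows that no irreducible factor of $R_k$ is repeated.

For large $k$ we have $(ck)^{e-1/2}\ge n^{e/3}$ for all $e\ge1$. Each prime in (1.2) is at most $n$, so $|A|\ge e/3$. At most $\tau(n-e)$ primes satisfy $p-1\mid n-e$. By disjointness, at most $3\tau(n-e)/e$ factors have a given value of $e$.

The total number of factors is therefore at most
$$3\sum_{1\le e\le C_2\sqrt n}\frac{\tau(n-e)}e\ll(\log n)\max_{m\le n}\tau(m).$$
The required bound follows from Wigert's theorem [HW, Theorem 317], according to which
$$\max_{m\le n}\tau(m)=\exp\Big((\log2+o(1))\frac{\log n}{\log\log n}\Big).$$

(iii) Let $k^\varepsilon\le D\le C_2\sqrt n$, and let $g$ be an irreducible factor of $R_k$ whose degree $d$ satisfies $D\le d<2D$. By (2.4) we have $0<|\gamma_d|\le(70/n)^d$. Applying (3.4) with $m=d$ gives
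$$\prod_{p\in A_d(g)}p\ge\Big(\frac n{70C_1}\Big)^d\ge n^{d/2}.$$
Each $p\in A_d(g)$ satisfies $p-1\mid n-e_p$ with $1\le e_p<2D$. In particular $p\le n$, and so $|A_d(g)|\ge D/2$.

By (3.3), these sets are disjoint for different factors. Shiu's theorem [S] implies that $\sum_{x-y<m\le x}\tau(m)\ll_\delta y\log x$ for $x^\delta\le y\le x$ and any fixed $\delta>0$. The number of factors with degree in $[D,2D)$ is thus at most
$$\frac2D\sum_{1\le i<2D}\tau(n-i)\ll_\varepsilon\log n.$$
Summing over $O(\log n)$ dyadic values of $D$ completes the proof. ∎
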